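\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\VV{{\mathbb V}}
\newcommand\LL{{\mathbb L}}
\newcommand\Sf{{\mathbb S}}
\newcommand\Ob{{\mathcal O}}
\newcommand\var{\operatorname{var}}
\newcommand\can{\operatorname{can}}
\newcommand\Int{\operatorname{int}}
\newcommand\Hom{\operatorname{Hom}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Classifying polynomial maps]{Classifying polynomial maps with
singularities at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a polynomial $f\colon\C^n\to\C$ with isolated singularities
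and regular fiber $F$. Neumann and Norbury \cite{NN} reduced the
topology of $f$ to three pieces of information about each irregular
fiber:
\begin{itemize}
\item its Milnor fibers, both finite and at infinity;
\item the monodromy of these Milnor fibers;
\item their position in $F$.
\end{itemize}
They described all three homologically, by a decomposition of $H_*(F)$
that is compatible with monodromy and Seifert form. For $n=2$ they
computed the first two from the link at infinity of the fiber
\cite[Theorem 5.1]{NN}. If $n>3$ and there are no singularities at
infinity, the homological data determine $f$ up to topological
equivalence, by a theorem of Neumann and Rudolph \cite{NR}. The
introduction of \cite{NN} proposes extending that theorem to
polynomials with isolated singularities at infinity.

We show that the direct extension is false for every $n>3$, and we
give the complete classification for $n>4$. An isomorphism $\Phi$
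between the homological data of two such polynomials has an
obstruction $o(\Phi)$, which lies in an explicit finite vector space
over $\Z/2$. For $n>4$, $\Phi$ comes from a topological equivalence if
and only if $o(\Phi)=0$ (Theorem \ref{th:main}). This accounts for all
three items above, including the global one. In particular, the
homological data leave only finitely many possibilities, and just one
if the Seifert form has odd determinant. For $n=4$ we prove only that
$o(\Phi)=0$ is necessary.

Our example is the pair
$$x+x^ky+zw+u_5^2+\dots+u_n^2,\qquad x+x^ky+yzw+u_5^2+\dots+u_n^2,$$
built on Broughton's polynomial $x+x^2y$ \cite{Br}. The two have the
same homological data, and for $n>4$ they are topologically equivalent
exactly when $k\not\equiv2\pmod4$. They also show that for $n>3$, in
contrast to $n=2$, the link at infinity of an irregular fiber does not
determine the monodromy of its Milnor fiber at infinity (Theorem
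\ref{th:example}).

The homotopy type of the fibers of a polynomial with isolated
singularities at infinity is known from \cite{Br}, \cite{ST},
\cite{Pa}, \cite{Ti}; see \cite{MM} for a recent account. The
homological monodromy is studied further in \cite{DN}. The closest
result on topological equivalence that we know, apart from \cite{NR},
is due to Bodin and Tib\u ar \cite{BT}. It applies to two polynomials
that are joined by a family with constant numerical invariants. No
family is needed here.

Our method of matching manifolds handle by handle goes back to Levine
\cite{Le}. The idea of lifting a Seifert form to stable homotopy is
taken from Farber's work on knots \cite{Fa}, and the framed
intersection invariants are those of Hatcher and Quinn \cite{HQ}.

\section{Homological data}\label{sec:data}

Put $m=n-1$ and assume $m\ge3$. Let $\Sigma$ be the finite set of
irregular values, outside which $f$ is a smooth fibration. Let
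$F=f^{-1}(c_0)$ be a regular fiber. Join $c_0$ to the points
$c\in\Sigma$ by paths $\gamma_c$ that meet only at $c_0$, and order
$\Sigma$ so that the paths leave $c_0$ in anti-clockwise order.

For $c\in\Sigma$, choose a large ball and then a fiber very close to
$f^{-1}(c)$. Their intersection, carried along $\gamma_c$, is a
compact manifold $P_c\subset F$. It contains the Milnor fibers $F_p$
of the singular points $p\in f^{-1}(c)$. Put
$$\hat P_c=P_c-\bigcup\nolimits_p\Int F_p,\qquad M_c=F-\Int P_c.$$
In the language of \cite{NN}, $\hat P_c$ is the non-singular core, and
$M_c$ is the Milnor fiber at infinity (or a collar, if the fiber is
regular at infinity). The local monodromy $h_c\colon F\to F$ is the
identity near $\hat P_c$.

\begin{definition}
We call $f$ \emph{highly connected} if its singularities are isolated,
$F$ is $(m-1)$-connected, and every fiber is simply connected.
\end{definition}

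This holds if the singularities of $f$ are isolated both in $\C^n$ and
at infinity. The latter means that the sequences $z\to\infty$ with
$f(z)$ bounded and $|z|\,|df(z)|\to0$ have only finitely many limits
in the hyperplane at infinity. Indeed, $F$ is then a bouquet of
$m$-spheres and arises from each $P_c$ by attaching $m$-cells
(\cite{Pa}, \cite{ST}, \cite{Ti}), while $f^{-1}(c)$ arises up to
homotopy from $P_c$ by collapsing each $F_p$. We assume from now on
that our polynomials are highly connected.

Let $H=H_m(F)$, with intersection form $S$, and let $L$ be the Seifert
form of the regular link at infinity. We need the following results.

\begin{theorem}[{\cite[Theorems 2.2, 2.3, 3.1--3.3]{NN}}]\label{th:NN}
For $1\le i\le m$ the variation maps $\var\xi=\xi-h_c\xi$ give an
isomorphism $\bigoplus_cH_i(F,\hat P_c)\to H_i(F)$. Thus
$$H=\bigoplus_{c\in\Sigma}V_c,\qquad
V_c=W_c\oplus\bigoplus_{f(p)=c}V_p,$$
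where $W_c\cong H_m(F,P_c)$ and $V_p=H_m(F_p)$. The form $L$ is block
triangular for the first decomposition, with diagonal blocks
$L_c(\var\xi,\var\xi')=\var\xi\cdot\xi'$, and its other blocks are
given by $S$. The summands of $V_c$ are $L_c$-orthogonal and
$h_c$-invariant. For $x,x'\in V_c$ and $y\in H$,
$$L_c(x,h_cx')=(-1)^nL_c(x',x),\qquad L_c(x,(1-h_c)y)=S(x,y).$$
\end{theorem}

We write $\can_c=1-h_c\colon H\to V_c$. Its $W_c$-component $\pi_c$ is
the natural map $H_m(F)\to H_m(F,P_c)$.

\begin{lemma}\label{le:handles}
The manifolds $\hat P_c$, $\partial P_c$ and $M_c$ are simply
connected, and $P_c$ is $(m-2)$-connected. One obtains $F$ from $P_c$
by attaching $m$-handles and then an open collar. The handles may be
chosen to represent any given basis of $W_c$.
\end{lemma}

\begin{proof}
We have $\pi_1P_c=\pi_1f^{-1}(c)=1$, since the $F_p$ are simply
connected. By Morse theory for the squared distance, $P_c$, $F_p$, and
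$F$ relative to $P_c$ are built from handles of index at most $m$.
Their spines have codimension at least $3$. So $\hat P_c$,
$\partial P_c$, $M_c$ and the boundary of a compact core of $F$ are
simply connected. By Theorem \ref{th:NN}, $H_*(F,P_c)$ is free and
concentrated in degree $m$. The rest follows from Smale's theorem on
minimal handle decompositions \cite{Sm}.
\end{proof}

The \emph{homological data} of $f$ are $H$, its summands $W_c$ and
$V_p$, the form $L$, and the action of the $h_c$ on $H$. Let $f'$ be a
second polynomial. An \emph{isomorphism} of homological data is an
isomorphism $\Phi\colon H\to H'$ that preserves all this, for an order
preserving bijection of irregular values and a compatible bijection of
singular points. We use a diffeomorphism of $\C$ to identify the two
systems of paths.

A \emph{topological equivalence} is a pair of orientation preserving
homeomorphisms $\psi$ of $\C^n$ and $\chi$ of $\C$ with
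$f'\psi=\chi f$. If $\chi$ respects the paths, then $\psi$ induces an
isomorphism of homological data, which we say is \emph{realized}. (The
form $L$ is an intersection number in $\C^n$, the group $V_p$ consists
of the cycles that can be carried into any neighborhood of $p$, and
$W_c$ is the orthogonal complement in $V_c$ of the $V_p$.)

Let $R_c\subset V_c/2$ be the radical of $L_c$ modulo $2$. By the first
relation in Theorem \ref{th:NN}, the left and right radicals agree and
are $h_c$-invariant. Since $L_c$ is unimodular on each $V_p$, we have
$R_c\subset W_c/2$. By the second relation, $R=\bigoplus R_c$ lies in
the radical of $S$ modulo $2$, and hence $\can_cR\subset R_c$. Define a
map between spaces of $\Z/2$-valued bilinear forms,
$$\delta\colon\bigoplus_c(R_c\otimes R_c)^*\longrightarrow
\bigoplus_{c\le d}(R_c\otimes R_d)^*,$$
by
\begin{align*}
(\delta\beta)_{cc}(x,y)&=\beta_c(x,h_cy)+\beta_c(y,x),\\
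(\delta\beta)_{cd}(x,y)&=\beta_c(x,\can_cy)+\beta_d(y,\can_dx)
\qquad(c<d).
\end{align*}
Let $\Ob(f)$ be the cokernel of $\delta$. In the next section we attach
to each $\Phi$ a class $o(\Phi)\in\Ob(f)$, which is additive under
composition.

\begin{theorem}\label{th:main}
Let $f$ and $f'$ be highly connected polynomials in $n\ge5$ variables.
An isomorphism $\Phi$ of their homological data is realized by a
topological equivalence if and only if $o(\Phi)=0$.
\end{theorem}

The proof is completed in Section \ref{sec:proof}. Additivity gives:

\begin{corollary}
For $n\ge5$ the highly connected polynomials with the homological data
of $f$ have at most $|\Ob(f)|\le2^{(\dim R)^2}$ topological types. If
$\det L$ is odd, the homological data determine $f$ up to topological
equivalence.\qed
\end{corollary}

\section{Monodromy and Seifert form in stable homotopy}\label{sec:stable}

Each relation in Theorem \ref{th:NN} holds because two finite sets of
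intersection points are framed cobordant. The obstruction records
these cobordisms.

We work with stable maps between finite bouquets of spheres of the
same dimension. Such a map is determined up to homotopy by a
homomorphism of homology groups. Since $\pi_1^s=\Z/2$, a loop of such
maps is classified by a homomorphism of mod $2$ homology groups.
Composition and smash product with fixed maps act linearly on these
classes.

For $E\subset U\subset\C$ let $[U,E]$ be the mapping cone of
$f^{-1}E\to f^{-1}U$. If $U_1\cap E_2=E_1\cap U_2=\emptyset$, then
$(z_1,z_2)\mapsto z_1-z_2$ maps the product of the two pairs to
$(\C^n,\C^n-0)$. This gives a pairing
$$[U_1,E_1]\wedge[U_2,E_2]\to S^{2n}.$$
For an arc $I$ of regular values, $[I,\partial I]$ is stably the sum
of $S^1$ and $\HH=S^1\wedge F$. We discard the summand $S^1$. Two short
arcs that cross at $c_0$ give a pairing $\Sf$ on $\HH$.

For $c\in\Sigma$, let $U_1$ be a small disk $D_1$ about $c$ with a tail
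along $\gamma_c$ that ends at a point $E_1$. Let $U_2$ be a slightly
larger disk whose boundary $\ell$ crosses the tail, and let
$E_2\in\ell$ lie just before the crossing. Both $[U_i,E_i]$ have
homology $V_c$, in degree $n$, and they are canonically equivalent. We
denote this stable bouquet of $n$-spheres by $\VV_c$, and the pairing by
$\LL_c$. The maps $[U_1,E_1]\to[U_1,D_1\cup E_1]$ and
$[\ell,E_2]\to[U_2,E_2]$ give
$$\var_c\colon\VV_c\to\HH,\qquad\can_c\colon\HH\to\VV_c,$$
and carrying $E_2$ round $\ell$ gives $h_c\colon\VV_c\to\VV_c$. Up to
universal signs, these five maps induce $S$, $L_c$, the inclusion,
$\can_c$ and $h_c$ in homology.

There are three preferred homotopies:
\begin{align}
\LL_c(x,h_cy)&\simeq\pm\LL_c(y,x),\label{eq:1}\\
\LL_c(x,\can_cy)&\simeq\Sf(\var_cx,y),\label{eq:2}\\
\Sf(x,y)&\simeq\pm\Sf(y,x).\label{eq:3}
\end{align}
The signs stand for reflections that do not depend on $f$. For
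(\ref{eq:1}), move $E_2$ backwards along $\ell$ until it lies just after
the crossing, exchange the sizes of the two disks, and interchange the
factors. For (\ref{eq:2}), both sides are the pairing of $[U_1,E_1]$
with $[\ell,E_2]$, by naturality and excision. For (\ref{eq:3}), turn
the two arcs through a right angle and interchange the factors.

Given $\Phi$, lift it to equivalences $\HH\to\HH'$ and
$\VV_c\to\VV_c'$. Choose a homotopy from each of the five maps to its
counterpart for $f'$. Comparing (\ref{eq:1}), (\ref{eq:2}), (\ref{eq:3})
with their counterparts then gives loops of pairings. These are
$\Z/2$-valued bilinear forms $\rho_c$ on $V_c\times V_c$, $\kappa_c$ on
$V_c\times H$, and $\sigma$ on $H\times H$.

\begin{definition}
The class $o(\Phi)\in\Ob(f)$ is represented by $\rho_c(x,y)$ on
$R_c\times R_c$, and by $\kappa_c(x,y)+\kappa_d(y,x)+\sigma(x,y)$ on
$R_c\times R_d$ for $c<d$.
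\end{definition}

\begin{lemma}\label{le:invariant}
The class $o(\Phi)$ is independent of the choices, is additive under
composition, and vanishes if $\Phi$ is realized.
\end{lemma}

\begin{proof}
The lifts of $\Phi$ are unique up to homotopy, and a homotopy carries
the other choices along. So it suffices to change each chosen homotopy
by a loop.

A change by $\zeta$ for $h_c$ or $\can_c$ adds $L_c(x,\zeta y)$ to
$\rho_c$ or $\kappa_c$. A change for $\var_c$ adds $S(\zeta x,y)$ to
$\kappa_c$. These terms vanish on $R$. A change by a form $\theta$ for
$\Sf$ adds $\theta(x,y)$, $\theta(y,x)$ and their sum to
$\kappa_c(x,y)$, $\kappa_d(y,x)$ and $\sigma(x,y)$, so it has no net
effect. Changes by forms $\beta_c$ for the $\LL_c$ add $\delta\beta$.
Additivity follows by composing the choices.

A topological equivalence identifies the spaces $[U,E]$ and the maps
between them. The maps $z_1-z_2$ and $\psi z_1-\psi z_2$, from the
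complement of the diagonal to $\C^n-0$, have the same degree. We use
one homotopy between them for all pairings. Then $\kappa_c=0$. The
failure of this homotopy to commute with the interchange of factors is
an element of $\pi_1^s$. Hence $\rho_c$ and $\sigma$ are multiples of
$L_c$ and $S$, and they vanish on $R$.
\end{proof}

To compute $o(\Phi)$ we use the Pontryagin--Thom construction. The
pairing of two relative disks (or framed manifolds) is the framed
$0$-manifold where they meet, and a homotopy gives a framed coincidence
curve. Changing the framing of a closed curve by a map to
$GL_{2n}^+(\R)$ changes its class in $\pi_1^s$ by the class of that map
in $\pi_1GL_{2n}^+(\R)=\Z/2$. In particular, suppose $f$ and $f'$ are
identified on simply connected open sets by an orientation preserving
diffeomorphism $\Psi$. A lift of $d\Psi$ to the double cover of
$GL_{2n}^+(\R)$ then compares all framings consistently, and coincidence
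curves that correspond under $\Psi$ contribute nothing.

Convenient relative disks are the chains used in \cite[\S4]{NN}. Given
$\xi\colon(D^m,S^{m-1})\to(F,\hat P_c)$, transport $\xi$ once round
$\ell$, starting at $E_2$, and add
$\partial\xi\times U_2\subset\hat P_c\times U_2$. We call the result the
\emph{thimble} $\Delta(\xi)$. It is an $n$-disk that represents
$\var\xi$ in $\VV_c$ and depends continuously on $\xi$. If $\xi$ is a
sphere, then $\Delta(\xi)=\can_c\xi$. Carrying $E_2$ round $\ell$ turns
$\Delta(\xi)$ into $\Delta(h_c\xi)$.

\section{An example}

We compute the obstruction for the polynomials of the introduction
before turning to the proof of Theorem \ref{th:main}. That theorem is
used only for the last sentence of the following statement.

\begin{theorem}\label{th:example}
Let $n\ge4$, $k\ge2$, $q=u_5^2+\dots+u_n^2$, and
$$f_j=x+x^ky+y^jzw+q\qquad(j=0,1).$$
These polynomials are highly connected, with no critical points and a
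single singularity at infinity. They have isomorphic homological data,
and their irregular fibers have equivalent links at infinity.

If $k\equiv2\pmod4$, they are not topologically equivalent, even if
orientations may be reversed, and the monodromies of their Milnor
fibers at infinity are not conjugate up to isotopy relative to the
boundary. If $k\not\equiv2\pmod4$ and $n\ge5$, they are topologically
equivalent.
\end{theorem}

\begin{proof}
Both polynomials are weighted homogeneous of degree $2$, with $y$ of
weight $2-2k$, so they are fibrations over $\C-0$. Suppose
$(1+|p|)\,|df_j(p)|\to0$ along a sequence of points $p$. Then
$x^{k-1}y\to-1/k$, $y^jzw\to0$ and $x^ky\to0$. It follows that $x\to0$,
$y\to\infty$ and $z,w,u\to0$. So there are no critical points, and the
only singularity at infinity is the direction of the $y$-axis.

A hypersurface $zw=g$, with $g$ a polynomial in the remaining
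variables, retracts to its part $|z|=|w|$. This part is homotopy
equivalent to the join $S^1*\{g=0\}$. The fibers of $f_0$ have this
form. So do those of $f_1$: with $s=x^k+zw$, the equation $f_1=t$ becomes
$zw=s-(t-q-ys)^k$. In both cases
$$f_j^{-1}(t)\simeq S^1*\{x+x^ky+q=t\}.$$
Thus all fibers are simply connected. The regular fiber of $x+x^ky$ is
$\C-0$, and the regular fiber of a sum in separate variables is
homotopy equivalent to the join of the regular fibers \cite{Ne}. Hence
$F\simeq S^m$.

For $|t|=1$, the join description shows that
$H_n(\C^n,\{\Re(f_0/t)\ge1\})\cong H$ is generated by the product of the
disk $\{y=(t-x)\bar x^k,\ |x|\le1\}$ with a large disk in
$\{w=t\bar z,\ u\in\sqrt t\,\R^{n-4}\}$. On this product
$\Re(f_0/t)>-1$. For $t=\pm1$ the first factors are graphs that differ
by $2\bar x^k$, and the second factors meet transversely in one point.
So $L=(\pm k)$. The symmetry $z\leftrightarrow w$ of $f_0$ realizes the
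automorphism $-1$ of $H$.

Let $X=\{y\ne0\}$. On the hyperplane $y=0$ each $f_j$ is a coordinate
function. By the Gysin sequence, the inclusion
$(X,X\cap f_j^{-1}(t))\subset(\C^n,f_j^{-1}(t))$ is therefore a homology
equivalence. So $\VV_0$, $h_0$, $\LL_0$ and the homotopy (\ref{eq:1})
can all be computed in $X$. The automorphism $\Psi$ of $X$ that
replaces $z$ by $z/y$ satisfies $f_1\Psi=f_0$. It gives an isomorphism
$\Phi$ of homological data. If $k$ is odd, then $\Ob(f_0)=0$.

Let $k$ be even, so that $\Ob(f_0)=\Z/2$ and $o(\Phi)=\rho_0$. The
coincidence curve of (\ref{eq:1}) is traced by two relative cycles with
boundaries over $t$ and $-t$, as $t$ makes a half turn. Its two ends
consist of the same points, so it closes up to a curve $\Gamma$ in $X$.
The orientations at the two ends agree up to one overall sign, and
this sign is $+$ because $L\ne0$. Thus $\Gamma$ is an integral cycle.
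The map $\Psi$ changes its framing by $d\Psi$, which has complex
determinant $1/y$. Hence $\rho_0$ is the winding number $\omega$ of $y$
along $\Gamma$, modulo $2$.

Four half turns give the class $4[\Gamma]$. Any other closed family of
relative cycles over this loop, in the same fiberwise homology
classes, gives the same class. Indeed, the fiber pairs have homology
in only one degree, so any two such families are homologous. We take
the family generated by the circle action
$$(\lambda^2x,\ \lambda^{2-2k}y,\ \lambda z,\ \lambda w,\ \lambda u),$$
which multiplies $f_0$ by $\lambda^2$. Its coincidence curve consists
algebraically of $\pm k$ orbits. So $4\omega=\pm k(2k-2)$, and
$$o(\Phi)=k(k-1)/2\pmod 2.$$
With Theorem \ref{th:main}, this proves the last assertion.

Now let $k\equiv2\pmod4$. The only isomorphisms are $\pm\Phi$, and
$o(\pm\Phi)=1$, so Lemma \ref{le:invariant} excludes a topological
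equivalence. Reversing orientations does not help. By complex
conjugation we may assume that $\chi$ preserves orientation, and then
an orientation reversing $\psi$ would change the sign of $L$.

For the same reason, a diffeomorphism $M_0\to M_0'$ that conjugates the
monodromies must preserve orientation. It would identify $f_0$ and
$f_1$ on the open sets formed by the $M_0$-bundle over a punctured disk
and a collar of $\partial M_0$ over the whole disk. These sets are
simply connected. They contain the thimbles of all disks in
$(M_0,\partial M_0)$, which suffice to compute $\rho_0$. This would
give $\rho_0=0$, a contradiction.

It remains to compare the links. By \cite[Proposition 4.1]{NN} and its
proof, $(\C^n,f_j^{-1}(0))$ is the interior of the pair $(N,P_0\times0)$,
where
$$N=(P_0\times D^2)\cup\bigl((F^{co}\times_{h_0}S^1)\times I\bigr)$$
and $F^{co}$ is a compact core of $F$. The boundary of $N$ is an open
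book with binding $\partial P_0$. Its page is the union of $F^{co}$ and
a reversed copy of $M_0\cap F^{co}$. By Lemma \ref{le:handles} the page
is $(m-1)$-connected. Its homology has a basis consisting of the
generator of $H$ and the double of the cocore of the handle of $M_0$.
In particular $\partial N$ is simply connected, so $N$ is a ball.

The doubled cocore bounds the product of the cocore with $I$. This
disk misses its rotated copies and meets a thimble once. The Seifert
matrix is therefore
$\left(\begin{smallmatrix}\pm k&\pm1\\ \pm1&0\end{smallmatrix}\right)$,
with the same signs for $j=0,1$. So the two fibered links are
equivalent (\cite{Du}, \cite{Ka}). Each is invertibly cobordant to the
corresponding link at infinity, since both are boundaries of the same
open pair. The link is simply connected and its exterior has
fundamental group $\Z$, so these cobordisms are products by the
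$s$-cobordism theorem.
\end{proof}

\section{The topological model}\label{sec:model}

The objects $P_c$, $F_p$, $h_c$ depend on trivializations of $f$. By
changing these we can make two kinds of \emph{adjustment}:
\begin{itemize}
\item move all the objects that belong to one value $c$ by an ambient
isotopy of $F$;
\item change $h_c$ by an isotopy that is fixed near $\hat P_c$.
\end{itemize}
We first need a fiber preserving form of \cite[Proposition 4.1]{NN}.

\begin{lemma}\label{le:rebuild}
Let $\phi\colon F\to F'$ be an orientation preserving diffeomorphism.
Suppose that, after adjustments, $\phi(\hat P_c)=\hat P_c'$ and
$\phi h_c\phi^{-1}$ is isotopic to $h'_c$ relative to $\hat P_c'$, for
each $c$. Then $\phi$ extends to a topological equivalence.
\end{lemma}

\begin{proof}
Let $D$ be a small closed disk about $c$, and let $X$ be the smooth
part of $f^{-1}(c)$. Then $X$ is $\hat P_c$ with an open collar
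attached. Let $\nu\in[0,\infty)$ be the collar coordinate. Since $f$ is
a submersion along $X$, the embedding $\hat P_c\times D\subset\C^n$
extends, over $D$, to a set $\{\nu\le a(t)\}\subset X\times D$, where
$a(t)\to\infty$ as $t\to c$. Rescale the collars. This identifies
$\{\nu<a(t)\}$ with $\Int\hat P_c\times D$, and over $D-c$ it identifies
$\{\nu\le a(t)\}$ with $\hat P_c\times(D-c)$.

So the complement of the singular points in $f^{-1}D$ is the union of
two open sets. One is $\Int\hat P_c\times D$. The other is the bundle
over $D-c$ with monodromy $h_c$ relative to this trivial subbundle.
Hence $\phi$ extends to a homeomorphism of these unions over $D$. It
extends over each singular point $p$, since a compact Milnor
neighborhood of $p$ is the one-point compactification of its
complement of $p$. Finally, it extends along the paths $\gamma_c$, and
then over the rest of $\C$, where both maps are fibrations.
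\end{proof}

Choose handles $e_i\colon D^m\times D^m\to M_c$ as in Lemma
\ref{le:handles}, with attaching regions $T_i\subset\partial P_c$, and
put $e_i^*=h_ce_i$. The handles $e_i$ and $e_i^*$ agree near $T_i$.
Adjust $h_c$ so that, a little further out, the core of $e_i^*$ branches
away from that of $e_i$ in a standard way, in the first normal
direction. Arrange that elsewhere the cores of the $e_i^*$ are
transverse to those of the $e_j$.

If the handles are thin, $e_i\cup e_i^*$ is now an immersed copy $J_i$
of $S^m\times D^m$. Its two cores, with a small collar of their common
boundary deleted, form a sphere $v_i$ in the interior of $J_i$. The
$v_i$ represent the chosen basis of $W_c$.

Let $B_c\subset P_c$ consist of the $F_p$ and of collars on the $T_i$,
each joined by a $1$-handle to one small ball. Put
$G_c=B_c\cup\bigcup_iJ_i$. Choose a decomposition of each $F_p$ into a
ball and $m$-handles. The \emph{sheets} of $G_c$ are the cores of these
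$m$-handles, and the cores of the $e_i$ and $e_i^*$ beyond the
branching.

\begin{definition}
A \emph{matching} for $\Phi$ is an orientation preserving
diffeomorphism $F\to F'$ that induces $\Phi$ and, for each $c$, carries
$B_c$, $F_p$, $e_i$, $e_i^*$ to their counterparts and conjugates $h_c$
to $h'_c$ near $B_c\cup\bigcup e_i$.
\end{definition}

\begin{proposition}\label{pr:match}
After adjustments, every $\Phi$ has a matching. Moreover, the $G_c$
meet only in plumbing squares on their sheets, and $F$ has a compact
core $\Pi^+$ that is obtained from $\Pi=\bigcup G_c$ by attaching $1$-
and $2$-handles.
\end{proposition}

\begin{proof}
For $m\ge3$, an isomorphism between the Seifert forms of two simple
fibered links in $S^{2m+1}$ is induced by a diffeomorphism of their
fibers that conjugates the monodromies relative to the boundary. This
is the theorem of Durfee and Kato (\cite{Du}, \cite{Ka}), whose proof
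matches the handles for any two corresponding bases. So we can identify
each $F_p$ and its monodromy with their counterparts, by a map that
induces $\Phi$. Choose the $e_i$ and $e_i'$ for bases that correspond
under $\Phi$.

The sheets of $e_i^*$ and $e_j$ have intersection number
$-L_c(v_i,v_j)$. For $i=j$, one sees this by pushing $e_i$ in the
second normal direction. Whitney moves on the $e_i^*$ inside $M_c$,
which adjust $h_c$, remove all cancelling pairs of intersections.

Now move the $G_c$ one at a time by ambient isotopies. By general
position and finger moves, we arrange that the spines of different
$G_c$ meet only transversely, on sheets of the $e_i^*$ and the $F_p$.
These sheets correspond to a basis of $H$, so their intersection
numbers are given by $S$. Remove cancelling pairs again. Since $m\ge3$,
all the Whitney disks can be kept away from the other spines.

Do the same for $f'$. The intersection points of corresponding sheets
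then agree in number and sign, and we slide them to corresponding
positions. After thinning, uniqueness of tubular neighborhoods lets us
put the overlaps in standard plumbing form. This identifies $\Pi$ with
$\Pi'$. Up to homotopy, $\Pi$ is a graph with $m$-spheres attached, with
one vertex for each $c$ and one edge for each plumbing square. Also
$H_m(\Pi)=H$.

The spin structures induced on $\Pi$ by $F$ and $F'$ differ by a class
in $H^1(\Pi;\Z/2)$. Choose a plumbing square and a sheet through it
that is not one of the $e_i$. Reparametrize the handle of that sheet by
twisting it through the non-trivial loop of $SO(m)$ across a spherical
shell that surrounds the square. This is isotopic to the identity on
the handle, so it is an adjustment. It leaves the plumbing unchanged,
and it alters the spin structure by the class dual to the chosen edge.
We can therefore make the spin structures agree.

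Connect $\Pi$ by $1$-handles, and choose disjoint circles in its
boundary that represent a free basis of its fundamental group. The
complement is simply connected, so the circles bound disjoint embedded
disks outside $\Pi$, both in $F$ and in $F'$. The framings of the
resulting $2$-handles are determined by the spin structure. We obtain
one simply connected manifold $\Pi^+$, embedded in both $F$ and $F'$ by
homology equivalences. By the $h$-cobordism theorem both complements
are open collars. So the identity of $\Pi^+$ extends to a matching.
\end{proof}

By running this construction with slightly larger $B_c$ and $e_i$, we
may assume that the $G_c$ lie in the interior of $\Pi^+$, and that $P_c$
and $P'_c$ correspond near the $T_i$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Necessity is part of Lemma \ref{le:invariant}. For sufficiency we
assume $m\ge4$ and recall two tools.

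The first is the embedding theorem of Whitney and Haefliger
(\cite{Ha}; see \cite{Da} for the relative form). In a $2$-connected
$2m$-manifold with $m\ge4$, a map of $D^m$ that is a neat embedding near
its boundary is homotopic to an embedding, and homotopic embeddings are
ambient isotopic. Here everything is relative to the boundary.

The second is the framed intersection invariant \cite{HQ}. Let $a_t$,
$a'_t$ be homotopies of maps from $m$-disks or $m$-spheres to $F$.
Suppose they have no coincidences at $t=0,1$ or on the boundaries.
Their generic coincidence set is a closed curve, framed by means of the
stable parallelization of $F$. Its class
$\langle a_t,a'_t\rangle\in\pi_1^s=\Z/2$ is invariant under deformation
of such pairs and additive under concatenation.

Use a matching to identify $F'$ with $F$. We fix $c$ and omit it from
the notation where we can. It remains to move $P$ onto $P'$. Both
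contain $B$, and both lie in
$$Y=F-\Int\bigcup\nolimits_iJ_i.$$

For $x=\sum x_iv_i\in W$, write $e_x=\sum x_ie_i$ and
$e_x^*=\sum x_ie_i^*$ in $H_m(F,B)$, so that $x=e_x-e_x^*$ there. The
homology of $(F,B)$ lies in degree $m$, where it is the direct sum of
$H/\bigoplus_{f(p)=c}V_p$ and the span of the $e_i$. By the sequence of
the triple $(F,P,B)$, the homology of $(P,B)$ is also free and lies in
degree $m$. It consists of the classes
\begin{equation}\label{eq:w}
w_y=y-e_{\pi y}\quad(y\in H).\qquad\text{For $y\in W$ we have}\quad
w_y=e_{hy}-e_y^*.
\end{equation}
So $P$ is obtained from $B$ by attaching $m$-handles \cite{Sm}, and
$\pi_m(P,B)=H_m(P,B)$.

Consider the exact sequence
$$\pi_{m+1}(F,P')\to\pi_{m+1}(F,Y)\to\pi_m(Y,P')\to\pi_m(F,P').$$
The spaces $P'$ and $Y$ are $(m-2)$-connected, and the pairs $(F,P')$
and $(F,Y)$ are $(m-1)$-connected. Since $m+1\le2m-3$, homotopy excision
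identifies the first two groups with $\pi_{m+1}(F/P')$ and
$\pi_{m+1}(F/Y)$. Now $F/P'$ is a bouquet of $m$-spheres. By duality,
$H_i(F,Y)=H^{2m-i}(\bigcup J_j)$. For $i\le m+2$ this vanishes unless
$i=m$, when it is freely generated by the normal disks of the $J_j$.
Hence the first map in the sequence is
$$W/2\to\Hom(W,\Z/2),$$
given by $L_c$. The second group is evaluated here by framed
intersection with the $v_i$.

The kernel of the last map is therefore the dual of $R_c$. The class
$w_y$ lies in this kernel, because $\Phi$ preserves $\pi$. We obtain a
bilinear form
$$b_c\colon R_c\times H\to\Z/2,\qquad
b_c(x,y)=\sum\nolimits_ix_i\langle v_i,Z_t\rangle,$$
where $Z_t$ is any homotopy in $F$, relative to the boundary, from a
disk $w_y\subset P$ to a disk in $P'$. It vanishes for $y\in V_p$ with
$f(p)=c$, since then $w_y=0$.

\begin{lemma}\label{le:compress}
If all the $b_c$ vanish, then $\Phi$ is realized.
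\end{lemma}

\begin{proof}
The core of each handle of $(P,B)$ is zero in $\pi_m(Y,P')$. We move
the handles into $P'$ one at a time, by isotopies of $Y$ that fix
$B\cup\partial Y$. Suppose that the union $B_1$ of $B$ and some of the
handles already lies in $P'$. Let $Y_1$ and $P_1'$ be the closures of
$Y-B_1$ and $P'-B_1$.

By general position, $(P',P'_1)$ is $(m-1)$-connected, and $Y_1$, $P'_1$
and $(Y_1,P'_1)$ are $(m-2)$-connected. Since $m<2m-3$, homotopy
excision gives $\pi_m(Y_1,P'_1)\cong\pi_m(Y,P')$. So the next core is
homotopic in $Y_1$, relative to its boundary, to a disk in $P'_1$. Both
spaces are $2$-connected. By the Whitney--Haefliger theorem we can take
this disk to be embedded and the homotopy to be an isotopy.

After all the handles have been moved, we shrink $P$ into $P'$. The
inclusion is a homology equivalence, since the $e_i$ form a basis of
both $H_*(F,P)$ and $H_*(F,P')$. By general position, the region between
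$P$ and $P'$ is a simply connected $h$-cobordism relative to the $T_i$.
A further isotopy that fixes $G_c$ therefore gives $P=P'$.

We apply these isotopies as adjustments for the value $c$ alone. Then
$h_c$ and $h'_c$ agree on $P\cup\bigcup e_i$. The complement of this set
is an open collar, so they are isotopic relative to $P$: slide their
difference out to infinity. Lemma \ref{le:rebuild} now applies.
\end{proof}

\begin{lemma}\label{le:compare}
The class $o(\Phi)$ is represented by $b_c(x,y)$ on $R_c\times R_c$, and
by $b_c(x,y)+b_d(y,x)$ on $R_c\times R_d$ for $c<d$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\C^n$ be the union of the following sets, slightly
thickened so as to be open:
\begin{itemize}
\item the fibers over the paths $\gamma_c-c$;
\item for each $c$, the product of $B_c\cap\hat P_c$ with a disk about
$c$;
\item for each $c$, the set swept out by carrying $B_c\cup\bigcup e_i$
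once round the punctured disk, from $\gamma_c$ back to $\gamma_c$.
\end{itemize}
It is simply connected by van Kampen's theorem. The matching gives a
diffeomorphism $\Psi$ over $\C$ from $\Omega$ to its counterpart.

The cores of the $e_i$ and the cocores in the $F_p$ form a basis of
$\pi_m(F,\hat P_c)=H_m(F,\hat P_c)$. We join them to a base point inside
$B_c\cap\hat P_c$. Their thimbles lie in $\Omega$ and present $\VV_c$ as
a bouquet of spheres. We use $\Psi$ to choose the lifts of $\Phi$ and
the homotopies for $\var_c$, $\LL_c$ and $\Sf$, as in Section
\ref{sec:stable}. Then $\sigma=0$.

For $\can_c$, let $y$ run through spheres that form a basis of $H$.
Choose a homotopy $Z$ of disks in $(F,\hat P_c)$ from $y$ to a
combination of the basic disks. Choose a homotopy $Z'$ in
$(F,\hat P'_c)$ with the same two ends. The thimbles of $Z$ and $Z'$
give the homotopy for $\can_c$. For $h_c$, do the same with the images
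of the basic disks under $h_c$ in place of the $y$.

In the first argument of $\LL_c$, represent $v_i$ by a thimble over
$U_1$, using the core of $e_i$ with its collar deleted. This thimble
misses $\hat P_c\times U_2$, and over the tail it is a product with the
sphere $v_i$. It therefore meets a thimble $\Delta(\xi)$ over $U_2$ only
in the fiber where $\ell$ crosses the tail, and there the intersection
is $v_i\cap\xi$.

It follows that $\kappa_c(v_i,y)$ is the framed intersection of $v_i$
with $Z\cup Z'$. The boundaries of the disks in $Z$ and $Z'$ trace
relative disks in $(P,B)$ and $(P',B)$ of class $\pm w_y$, and $Z\cup Z'$
is a homotopy between them. So $\kappa_c=b_c$ on $R_c\times H$.

For $\rho_c(v_i,y)$ with $y\in W$ there are three stages to compare. The
first is the chosen homotopy between $\Delta(e_{hy})$ and
$\Delta(e_y^*)$. By (\ref{eq:w}), it again contributes the framed
intersection of $v_i$ with a homotopy of $\pm w_y$ into $P'$. In the
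second stage $E_2$ moves back along $\ell$. The disk in the crossing
fiber remains $e_y^*$, so the coincidence set is constant. The third
stage, the interchange, involves only thimbles of the $e_j$ and takes
place in $\Omega$. So $\rho_c=b_c$ on $R_c\times R_c$.
\end{proof}

\begin{lemma}\label{le:moves}
A change of matching can effect either of the following alterations,
leaving all other values of the forms $b_c$ unchanged.
\begin{enumerate}
\item[(i)] For a bilinear form $\beta$ on $W_c/2$, add
$\beta(x,h_cy)+\beta(y,x)$ to $b_c(x,y)$ when $y\in W_c$, and add
$\beta(x,\pi_cy)$ when $y\in V_d$, $d\ne c$.
\item[(ii)] For $c\ne d$ and a bilinear form $\theta$ on
$V_c/2\times V_d/2$, add $\theta(x,y)$ to $b_c(x,y)$ when $y\in V_d$, and
add it to $b_d(y,x)$ when $x\in V_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose two sheets $a$, $a'$. For (i) they are the sheets of $e_i$
and $e_j^*$ in $G_c$. For (ii) they lie in $G_c$ and $G_d$, and each
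belongs to an $e^*_i$ or to an $F_p$.

Take a small disk in each sheet, away from the plumbing squares and
the $1$- and $2$-handles, together with its tube in $\Pi^+$. Join the
two tubes by an arc outside $\Pi^+$, and thicken to a ball $Q$ that
meets $\Pi^+$ just in the two tubes. In case (i) we may assume that $Q$
misses $P'_c$, by general position, after thinning $\Pi^+$ and shrinking
$P'_c$ towards $B_c$ and the cores of its handles.

Since $Q-a\simeq S^{m-1}$, we can alter the disk $a'\cap Q$ by the
generator of $\pi_m(S^{m-1})$. The Whitney--Haefliger theorem makes the
result an embedded disk in $Q-a$, and gives an isotopy $\tau_t$ of $Q$,
fixed on $\partial Q$, from the old disk to the new one. Then
$\langle a,\tau_ta'\rangle=1$. We may assume that $\tau_1$ carries the
tube of $a'$ off the tube of $a$.

Define $\alpha_t\colon\Pi^+\to F$ to be $\tau_t$ on the tube of $a'$ and
the inclusion elsewhere. The embedding $\alpha_1$ is a homotopy
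equivalence, so it extends to a diffeomorphism of $F$. This is a new
matching for $\Phi$, after an adjustment for $f'$. In case (i) the
adjustment replaces $h'_c$ by $\tau_1h'_c$. In case (ii) it moves the
objects that belong to $d$ by $\tau_1$.

Now let $v$ be one of the spheres $v_i$ for any irregular value. Let
$w$ be a disk $w_y$ for that value, and $Z_t$ a homotopy from $w$ to
$w'\subset P'$. By a homotopy in $(Y,B)$ we may assume that $w$ lies in
$\Pi^+$ and crosses the two tubes only in disks parallel to the sheets.
Let $\bar w'$ be $\tau_1w'$ if this $P'$ has been moved, and $w'$
otherwise. Consider the path of pairs
$$(\alpha_1v,\alpha_1w)\to(v,w)\to(v,w')\to(\alpha_1v,\bar w').$$
Its first coordinate retraces its steps, so it computes the new framed
intersection. The middle stage gives the old one, and the last stage
has no coincidences. The change is therefore
$$\langle\alpha_tv,\alpha_tw\rangle=n_a(v)n_{a'}(w)+n_{a'}(v)n_a(w),$$
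where $n_a$ counts passages over $a$, modulo $2$.

In case (i), formula (\ref{eq:w}) shows that this is the stated
alteration for $\beta(x,y)=x_jy_i$. In case (ii) it is the stated
alteration for $\theta(x,y)=n_a(x)n_{a'}(y)$. These forms span, and the
construction can be repeated.
\end{proof}

We can now finish the proof. Suppose $o(\Phi)=0$. On $R$ the maps
$\pi_c$ and $\can_c$ agree. So by Lemma \ref{le:compare}, alterations of
type (i) achieve
$$b_c=0\ \text{ on }R_c\times R_c,\qquad
b_c(x,y)=b_d(y,x)\ \text{ on }R_c\times R_d\quad(c\ne d).$$
Choose a linear projection $x\mapsto\bar x$ of $W_c/2$ onto $R_c$, and
apply (i) with $\beta(x,y)=b_c(\bar x,h_c^{-1}y)$. This $\beta$ vanishes
for $y\in R_c$. So the alteration makes $b_c$ zero on $R_c\times V_c$ and
preserves the equations just displayed.

For $c<d$, the forms $b_c(x,y)$ on $R_c\times V_d/2$ and $b_d(y,x)$ on
$V_c/2\times R_d$ agree where both are defined. They therefore extend to
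a single form $\theta$ on $V_c/2\times V_d/2$, and alteration (ii)
removes both. All the $b_c$ now vanish, and Lemma \ref{le:compress}
shows that $\Phi$ is realized.\qed

\medskip
Two remarks on the hypotheses are in order. Sections
\ref{sec:data}--\ref{sec:model} need only $n\ge4$, apart from Theorem
\ref{th:main} and its consequences. For $n=4$, however, the space $Y$
need not be $2$-connected, and the excision and isotopy arguments above
fail. We do not know whether there are further invariants of
polynomials in that dimension.

The connectivity of $F$ cannot simply be dropped. In $13$ variables,
take $x+x^2y+g$, where $g$ is either the determinant of a $3\times3$
matrix or $\sum_{i\le2,\,j\le3}a_{ij}u_iv_j$. Neither polynomial has
critical points. Both have degree $1$ for a suitable grading, so $0$ is
the only irregular value and the monodromy on homology is trivial. By
\cite{Ne} the regular fibers are homotopy equivalent to the double
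suspensions of $SU(3)$ and $S^3\times S^5$. They have the same homology,
and their Seifert forms vanish for reasons of degree, but $Sq^2$
distinguishes them.

\begin{thebibliography}{99}

\bibitem{BT} Bodin, A. and Tib\u ar, M., Topological equivalence of
complex polynomials, Adv. Math. {\bf199} (2006), 136--150.

\bibitem{Br} Broughton, S. A., Milnor numbers and the topology of
polynomial hypersurfaces, Invent. Math. {\bf92} (1988), 217--241.

\bibitem{Da} Dax, J.-P., \'Etude homotopique des espaces de
plongements, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf5} (1972), 303--377.

\bibitem{DN} Dimca, A. and N\'emethi, A., On the monodromy of complex
polynomials, Duke Math. J. {\bf108} (2001), 199--209.

\bibitem{Du} Durfee, A., Fibered knots and algebraic singularities,
Topology {\bf13} (1974), 47--59.

\bibitem{Fa} Farber, M., Isotopy types of knots of codimension two,
Trans. Amer. Math. Soc. {\bf261} (1980), 185--209.

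\bibitem{Ha} Haefliger, A., Plongements diff\'erentiables de
vari\'et\'es dans vari\'et\'es, Comment. Math. Helv. {\bf36} (1961),
47--82.

\bibitem{HQ} Hatcher, A. and Quinn, F., Bordism invariants of
intersections of submanifolds, Trans. Amer. Math. Soc. {\bf200}
(1974), 327--344.

\bibitem{Ka} Kato, M., A classification of simple spinnable structures
on a $1$-connected Alexander manifold, J. Math. Soc. Japan {\bf26}
(1974), 454--463.

\bibitem{Le} Levine, J., An algebraic classification of some knots of
codimension two, Comment. Math. Helv. {\bf45} (1970), 185--198.

\bibitem{MM} Maxim, L. and Messina, J., On the topology of fibers of
complex polynomial maps, arXiv:2608.04320 (2026).

\bibitem{Ne} N\'emethi, A., Global Sebastiani--Thom theorem for
polynomial maps, J. Math. Soc. Japan {\bf43} (1991), 213--218.

\bibitem{NN} Neumann, W. D. and Norbury, P., Unfolding polynomial maps
at infinity, Math. Ann. {\bf318} (2000), 149--180. Statements are
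numbered as in arXiv:math/9910054.

\bibitem{NR} Neumann, W. and Rudolph, L., Unfoldings in knot theory,
Math. Ann. {\bf278} (1987), 409--439; Corrigendum, {\bf282} (1988),
349--351.

\bibitem{Pa} Parusi\'nski, A., A note on singularities at infinity of
complex polynomials, Banach Center Publ. {\bf39} (1997), 131--141.

\bibitem{ST} Siersma, D. and Tib\u ar, M., Singularities at infinity
and their vanishing cycles, Duke Math. J. {\bf80} (1995), 771--783.

\bibitem{Sm} Smale, S., On the structure of manifolds, Amer. J. Math.
{\bf84} (1962), 387--399.

\bibitem{Ti} Tib\u ar, M., Topology at infinity of polynomial mappings
and Thom regularity condition, Compositio Math. {\bf111} (1998),
89--109.

\end{thebibliography}
\end{document}
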